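# Weak Gibbs equilibrium measures for piecewise expanding interval maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pfister and Sullivan characterized the β-shifts on which equilibrium measures of functions of bounded total oscillations are weak Gibbs. Yamashita extended this to certain (κ/β, β)-shifts. We prove two-sided cylinder estimates and a necessary and sufficient weak Gibbs criterion for every mixing piecewise expanding interval map. They apply to a larger class of potentials, whenever all equilibrium measures have positive entropy. For mixing maps βξ + α mod 1 this proviso is automatic, for every β, outside a set of α of Hausdorff dimension zero. We show that exceptional parameters exist, so the Pfister–Sullivan theorem does not extend to all (α, β)-shifts. We also disprove a conjecture of Buzzi on the entropy of equilibrium measures.

## 1. Introduction

### 1.1 Setting

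Let $(I_d)_{d\in A}$ be the components of $(0,1)$ minus a finite set. A map $T:\bigcup I_d\to(0,1)$ is *piecewise expanding* if it is monotone on each $I_d$ and satisfies there
$$\lambda|\xi-\eta|\le |T\xi-T\eta|\le\Lambda|\xi-\eta|,\qquad 1<\lambda\le\Lambda .$$
Images of sets are taken where $T$ is defined. The map is *mixing* if, for all nonempty open $U,V$, the set $T^nU$ meets $V$ for all large $n$.

For $w\in A^n$ define the open intervals
$$I_w=\{\xi: T^{i-1}\xi\in I_{w_i},\ 1\le i\le n\},\qquad F(w)=T^nI_w .$$
Let $\mathcal L=\bigcup_n\mathcal L_n$ be the set of *admissible* words, those with $I_w\neq\emptyset$. For mixing $T$ this is the language of a two-sided subshift $(X,\sigma)$. The map $T_{\alpha,\beta}(\xi)=\beta\xi+\alpha \bmod 1$, with $0\le\alpha<1<\beta$, gives the natural extension of the $(\alpha,\beta)$-shift. For $\alpha=0$ this is the space $\Sigma^\beta$ of [PS1].

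Write $[w]=\{x\in X:x_1\dots x_n=w\}$ and $S_n\varphi=\sum_{j=1}^n\varphi\circ\sigma^j$, and let $P(\varphi)$ be the pressure. A measure $\nu$ is *weak Gibbs* (for $\varphi-P(\varphi)$) if
$$\sup_{x\in X}\big|\log\nu[x_1\dots x_n]-S_n\varphi(x)+nP(\varphi)\big|=o(n).$$
A continuous $\varphi$ is *hyperbolic* if $P(\varphi)>\max_\mu\int\varphi\,d\mu$, the maximum being over invariant probability measures. Equivalently, all its equilibrium measures have positive entropy.

**Definition.** A continuous $\varphi$ is *tame* if there is a nonnegative $\omega(m)=o(m)$ with the following property. Whenever $x,y\in X$ agree outside disjoint subintervals $J_1,\dots,J_r$ of a finite interval $J\subset\mathbb Z$,
$$\Big|\sum_{j\in J\setminus\bigcup J_i}\big(\varphi(\sigma^jx)-\varphi(\sigma^jy)\big)\Big|\le\sum_{i=1}^r\omega(|J_i|).$$

The following two classes are tame.

* *Bounded total oscillations.* Here $\varphi$ has a continuous extension to $A^{\mathbb Z}$ whose oscillations $\operatorname{osc}_l$ in the $l$-th coordinate are summable. Changing one coordinate at a time shows that $\omega(m)=\sum_l\min(|l|,m)\operatorname{osc}_l$ works.
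* *Bowen potentials*, including Hölder ones. Here $S_n\varphi$ varies by at most a constant $V$ on each $n$-cylinder, and $\omega=2V$ works.

### 1.2 Previous results

Let $\bar z^\beta(n)$ be the longest run of zeros that follows a prefix of length at most $n$ in the infinite β-expansion of 1. Pfister and Sullivan [PS1] proved that an equilibrium measure of a function of bounded total oscillations on $\Sigma^\beta$ is weak Gibbs if and only if $\bar z^\beta(n)=o(n)$.

Yamashita [Y] proved the analogous criterion for $\beta>2$ and $\alpha=\kappa/\beta$, where $0\le\kappa<\lceil\alpha+\beta\rceil-2$ is an integer. Both proofs change a bounded number of letters to make a word freely concatenable, and [Y] explains the difficulty of doing so for general $\alpha$. To my knowledge these are the best results of this kind. Sufficient conditions are also known under a decoupling property [PS2] and, for another class of potentials, on full shifts [MV].

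Hyperbolic potentials with bounded distortion can be studied with transfer operators [DKU]. That theory does not cover bounded total oscillations, where equilibrium measures need not be unique.

Hölder potentials are hyperbolic on β-shifts [CT] and on codings of continuous transitive piecewise monotone maps [Bu]. For $(\alpha,\beta)$-shifts with $\beta>2$, the paper [CLR] treats Hölder potentials when the orbit of 0 stays away from 1. Buzzi [Bu] conjectured that his theorem holds without continuity of the map; see [CC] for the statement and partial progress.

### 1.3 New results

**Theorem A.** *Let $T$ be mixing and piecewise expanding, and let $\varphi$ be tame and hyperbolic. There are $c,C>0$ and $\rho(n)=o(n)$ such that, for every equilibrium measure $\nu$, every $w\in\mathcal L_n$ and every $x\in[w]$,*
$$e^{-\rho(n)}|F(w)|^{C}\le\frac{\nu[w]}{\exp\big(S_n\varphi(x)-nP(\varphi)\big)}\le e^{\rho(n)}|F(w)|^{c}.\tag{1}$$
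*In particular, $\nu$ is weak Gibbs if and only if $\min_{w\in\mathcal L_n}|F(w)|=e^{-o(n)}$.*

For $T_{\alpha,\beta}$, define the orbits of $0$ and $1$, with integer digit sequences $\mathbf a$ and $\mathbf b$, by
$$p_0=0,\quad p_n=\beta p_{n-1}+\alpha-a_n\in[0,1),\qquad q_0=1,\quad q_n=\beta q_{n-1}+\alpha-b_n\in(0,1].$$
Let $\mathcal E$ be the set of parameters satisfying both of the following conditions.

* (E1) $\sup p_n=1$ and $\inf q_n=0$.
* (E2) The empirical measures $\frac1n\sum_{i<n}\delta_{\sigma^i\mathbf a}$ and $\frac1n\sum_{i<n}\delta_{\sigma^i\mathbf b}$ have a common ergodic accumulation point of zero entropy.

**Theorem B.**

1. *Suppose that $(\alpha,\beta)\notin\mathcal E$ and that $T_{\alpha,\beta}$ is mixing, which is automatic if $\alpha=0$ or $\beta>2$. Then every tame potential is hyperbolic. Any equilibrium measure of a tame potential is weak Gibbs if and only if*
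$$\tfrac1n\log(1-p_n)\to0\quad\text{and}\quad\tfrac1n\log q_n\to0.\tag{2}$$
2. *For every $\beta>1$, the set $\{\alpha:(\alpha,\beta)\in\mathcal E\}$ has Hausdorff dimension zero and contains no $\kappa/\beta$ with $\kappa\ge0$ an integer.*
3. *For every $\beta>2$ and almost every $\alpha$, all equilibrium measures of all tame potentials are weak Gibbs.*

Theorem B thus covers the cases of [PS1] and [Y] with no added hypothesis. For a given $\beta>2$, those papers treat finitely many $\alpha$, while Theorem B treats all $\alpha$ outside a set of dimension zero. On β-shifts we also obtain the exact rate at which the weak Gibbs property fails.

**Corollary.** *For every $\beta>1$, every tame $\varphi$ on $\Sigma^\beta$ and every equilibrium measure $\nu$, we have $P(\varphi)>\varphi(0^{\mathbb Z})$ and*
$$\limsup_n\frac1n\sup_x\big|\log\nu[x_1\dots x_n]-S_n\varphi(x)+nP(\varphi)\big|=\big(P(\varphi)-\varphi(0^{\mathbb Z})\big)\limsup_n\frac{\bar z^\beta(n)}n .$$

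Neither hyperbolicity in Theorem A nor the exceptional set in Theorem B can be dropped.

**Theorem C.** *There is $\beta\in(3,4)$ with the following properties for $\alpha=2-\beta/2$. Condition (2) holds, so the measure of maximal entropy is weak Gibbs. Yet some function of bounded total oscillations has all its equilibrium measures supported on a proper subshift of zero entropy. None of them is weak Gibbs.*

For general maps, even locally constant potentials can fail to be hyperbolic.

**Theorem D.** *There are a mixing piecewise affine map of slope 2 and a potential depending only on $x_0$ whose equilibrium measures all have zero entropy. Moreover, periodic measures are not dense among the invariant measures of its coding $X$.*

This disproves Buzzi's conjecture as stated in [CC]. It also answers negatively the question of Hofbauer and Raith [HR] whether periodic measures are dense for every transitive piecewise monotone map of positive entropy; see [SY] for positive cases. We do not decide whether Hölder potentials are hyperbolic for parameters in $\mathcal E$.

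**Sources of ideas.** The intervals $F(w)$ come from Hofbauer's Markov diagram [Ho], and gluing a subcollection of good words follows [CT]. Proposition 4 is a replacement argument of Lanford–Ruelle type, related to [GP, He, CC]. Section 6 uses the cutting-time recursion of [HK]. Section 7 uses a Denjoy blow-up of an interval exchange, as [Pi] does for piecewise contractions.

## 2. Growth and gluing

Throughout Sections 2–4, $T$ is mixing and piecewise expanding. For an open interval $J$ put $J\cdot s=T^{|s|}(J\cap I_s)$. Then $F(uv)=F(u)\cdot v\subset F(v)$, and $uv$ is admissible exactly when $F(u)$ meets $I_v$.

Let $\delta_k=\min_{w\in\mathcal L_k}|I_w|$, which is nonincreasing in $k$. Fix $k_0$ with $\lambda^{k_0}\ge4$.

**Lemma 1.**
(a) *If $|F(u)|<\delta_k$, then $u$ has at most two admissible continuations of each length at most $k$.*
(b) *For every nonempty open interval $J\subset(0,1)$ there is a word $s$ with $|s|\le k_0\log_2(1/|J|)$ and $|J\cdot s|\ge\delta_{k_0}$.*

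*Proof.* An interval meeting three of the $I_w$, $w\in\mathcal L_k$, contains the middle one. This proves (a). It also shows that if $|J|<\delta_{k_0}$, then some $I_s$ with $|s|=k_0$ contains at least half of $J$. Hence $|J\cdot s|\ge2|J|$, and iteration gives (b). ∎

The next covering property is classical in substance (compare [Ho, Li]). We include a proof.

**Lemma 2.** *For each $\delta>0$ there is $N=N(\delta)$ such that $T^NJ$ is cofinite in $[0,1]$ for every open interval $J$ with $|J|\ge\delta$.*

*Proof.* The image of $T$ is a dense finite union of intervals, so $T$ maps cofinite sets to cofinite sets. There is a finite family of intervals such that every interval of length at least $\delta$ contains one of them. It therefore suffices to treat a single $J$.

Take such a family for $\delta_{k_0}$. By Lemma 1(b), every interval has an image under a positive iterate that contains a member of this family. Repeating until a member recurs, we may assume $J\subset RJ$, where $R=T^k$ and $k\ge1$. The open sets $W_n=R^nJ$ increase, and their union $W$ is dense by mixing.

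Only finitely many components $Y$ of $W$ contain an endpoint of some $I_w$, $w\in\mathcal L_k$. Let $\eta>0$ be the minimum of $|J|$ and the lengths of the nonempty intersections $Y\cap I_w$ for these components. Every other component is mapped by one branch of $R$ onto a longer interval in $W$. Induction on $n$ now shows that every component meeting $W_n$ has length at least $\eta$. So $W$ has finitely many components and is cofinite.

Call a one-sided point $\xi^\pm$ of $[0,1]$ *uncovered* if no $W_n$ contains a one-sided punctured neighbourhood of it. There are finitely many uncovered points, and their one-sided $R$-preimages are uncovered. Let $V$ be the union of their open one-sided $\varepsilon$-neighbourhoods. For small $\varepsilon$, each of these neighbourhoods is contained in or disjoint from each $F(w)$, $w\in\mathcal L_k$. Since inverse branches contract, $R^{-1}V\subset V$. An interval disjoint from $V$ therefore never meets $V$ under iteration of $R$, and mixing forces $V=\emptyset$.

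Every point of $[0,1]$ thus has a punctured neighbourhood in some $W_n$. By compactness, some $W_n$ is cofinite. ∎

For $x\in X$ let $f(x)$ be the decreasing limit of $|F(x_{-n}\dots x_0)|$. Given $\delta>0$, define the *good words* and *good pasts* by
$$\mathcal G=\{w\in\mathcal L:|F(w)|\ge\delta\},\qquad G=\{x\in X:f(x)\ge\delta\}.$$
Put $\mathcal G_m=\mathcal G\cap\mathcal L_m$. The set $G$ belongs to the σ-algebra $\mathcal F$ generated by $(x_i)_{i\le0}$.

**Lemma 3.** *If $x\in G$, $v\in\mathcal G$ and $z\in X$, there are words $s,s'$ of length $N(\delta)$ such that $\dots x_{-1}x_0\,s\,v\,s'\,z_1z_2\dots$ belongs to $X$.*

*Proof.* If $u\in\mathcal G$ and $u'\in\mathcal L$, then $T^NF(u)$ meets $I_{u'}$, so $usu'\in\mathcal L$ for some $s\in A^N$. Apply this first to $v$ and $z_1\dots z_n$, and then to $x_{-n}\dots x_0$ and the resulting word. One pair $(s,s')$ occurs for infinitely many $n$. ∎

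## 3. A conditional replacement inequality

Let $\varphi$ be tame, normalized so that $P(\varphi)=0$. Put
$$\Phi(w)=\max_{[w]}S_{|w|}\varphi,\qquad Z(\mathcal W)=\sum_{w\in\mathcal W}e^{\Phi(w)}.$$
Then $\Phi(uv)\le\Phi(u)+\Phi(v)$ and $Z(\mathcal L_n)=e^{o(n)}$. By uniform continuity we may enlarge $\omega$ so that $S_n\varphi\ge\Phi(w)-\omega(n)$ on $[w]$ for all $w\in\mathcal L_n$.

Let $\nu$ be an ergodic equilibrium measure. The Shannon–McMillan–Breiman and Birkhoff theorems give $\log\nu[x_1\dots x_n]-S_n\varphi(x)=o(n)$ almost everywhere. Hence, for sets $\mathcal W_n\subset\mathcal L_n$,
$$\liminf_n\sum_{w\in\mathcal W_n}\nu[w]>0\quad\Longrightarrow\quad Z(\mathcal W_n)\ge e^{-o(n)}.\tag{3}$$

The following proposition does not assume hyperbolicity.

**Proposition 4.** *Fix $\delta>0$ and $N=N(\delta)$, and put $\theta(m)=\omega(m+2N)+\omega(m)+2N\|\varphi\|_\infty$. For every ergodic equilibrium measure $\nu$, every $v\in\mathcal G_m$ and every $w\in\mathcal L_{m+2N}$,*
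$$e^{\Phi(v)}\,\nu([w]\mid\mathcal F)\le e^{\theta(m)+\Phi(w)}\,\nu(\sigma^{-N}[v]\mid\mathcal F)\qquad\nu\text{-a.e. on }G.\tag{4}$$

*Proof.* Let $Y$ be a cylinder on the coordinates $-\ell+1,\dots,0$. Put
$$E=G\cap Y\cap[w],\qquad E'=Y\cap\sigma^{-N}[v],\qquad \Delta=\Phi(v)-\Phi(w)-\theta(m).$$
It suffices to prove $e^\Delta\nu(E)\le\nu(E')$. Indeed, this inequality then extends to all $Y\in\mathcal F$ by the monotone class theorem, which gives (4).

Assume $\nu(E)>0$. Let $M=m+2N$ and $L=\ell+M$. Fix $0<p<\nu(E)$, $q>\nu(E')$ and $0<t<p/(2L)$, and put $r=\lfloor tn\rfloor$.

Call $i\in[\ell,n-M]$ an *$E$-site* of $x$ if $\sigma^ix\in E$, and define $E'$-sites likewise. By the ergodic theorem, with probability tending to one, $x$ has at least $pn$ $E$-sites and at most $qn$ $E'$-sites. Let $\mathcal W_n$ be the set of words $x_1\dots x_n$ of such points, and choose one such point to represent each word.

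For a representative $x$, choose a set $\Gamma$ of $r$ $E$-sites at mutual distances at least $L$. There are at least $(pn-2Lr)^r/r!$ choices. Working through $\Gamma$ *from right to left*, replace each block $x_{i+1}\dots x_{i+M}=w$ by a block $svs'$. When site $i$ is treated, its past is unchanged and therefore good. By Lemma 3 we can stay in $X$ at each step. Call the final point $y$.

Each replacement raises the sum of $\varphi\circ\sigma^j$ over its own block by at least $\Phi(v)-\omega(m)-2N\|\varphi\|_\infty-\Phi(w)$. By tameness, the sum over the rest of $[1,n]$ changes by at most $r\omega(M)$. Therefore
$$\Phi(y_1\dots y_n)\ge\Phi(x_1\dots x_n)-\omega(n)+r\Delta .$$

Every $i\in\Gamma$ is an $E'$-site of $y$. Each replacement creates at most $2L$ new $E'$-sites, so $y$ has at most $qn+2Lr$ of them. The word $y_1\dots y_n$ determines its $E'$-sites, and together with $\Gamma$ it determines $x_1\dots x_n$. It therefore arises from at most $(qn+2Lr)^r/r!$ pairs $(x,\Gamma)$. Summing over all pairs gives
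$$Z(\mathcal L_n)\ge e^{-\omega(n)}Z(\mathcal W_n)\Big(\frac{pn-2Lr}{qn+2Lr}\,e^\Delta\Big)^r .$$
By (3), letting $n\to\infty$ yields $e^\Delta(p-2Lt)\le q+2Lt$. Now let $t\to0$, $p\uparrow\nu(E)$ and $q\downarrow\nu(E')$. ∎

## 4. Proof of Theorem A

Normalize $P(\varphi)=0$. Since $\frac1n\max S_n\varphi\to\max_\mu\int\varphi\,d\mu<0$, there are $\gamma>0$ and $C_0\ge0$ with
$$\Phi(u)\le C_0-\gamma|u|\qquad(u\in\mathcal L).\tag{5}$$
Every equilibrium measure has entropy at least $\gamma$. Fix $k\ge k_0$ with $(\log2)/k\le\gamma/4$, and take $\delta=\delta_k$.

Almost every ergodic component of an equilibrium measure is an equilibrium measure. So it suffices to prove (1) for ergodic $\nu$, with bounds independent of $\nu$. All error terms below depend only on $T$ and $\varphi$. For $0<\varepsilon<\min(1,\gamma/4)$, we write $K_\varepsilon$ for a constant that may change from line to line.

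**Step 1: good pasts have definite mass.** By Lemma 1(a), a past outside $G$ has at most two continuations of length $k$. Hence
$$k\gamma\le kh(\nu)=H_\nu(x_1\dots x_k\mid\mathcal F)\le\log2+\nu(G)\,k\log|A|,$$
and so $\nu(G)\ge\gamma/(2\log|A|)$.

**Step 2: the lower bound for good words.** Integrate (4) over $G$ and sum over $w$. This gives $e^{\Phi(v)}\nu(G)\le e^{\theta(m)}Z(\mathcal L_{m+2N})\,\nu[v]$, so
$$\nu[v]\ge e^{\Phi(v)-o(m)}\qquad(v\in\mathcal G_m).\tag{6}$$

**Step 3: the upper bound after a good past.** If $\sigma^mx\in G$, then $x_1\dots x_m\in\mathcal G_m$. Step 1 and (3), applied to one fixed ergodic equilibrium measure, give $Z(\mathcal G_m)\ge e^{-o(m)}$. Summing (4) over $v\in\mathcal G_m$ now gives
$$\nu([w]\mid\mathcal F)\le K_\varepsilon e^{\Phi(w)+\varepsilon|w|}\qquad\text{a.e. on }G.\tag{7}$$
After enlarging $K_\varepsilon$ to cover $|w|\le2N$, this holds for every $w\in\mathcal L$.

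**Step 4: the upper bound for all words.** Almost every point has visited $G$ in the past. Decomposing according to the last visit and using invariance, we get
$$\nu[w]=\sum_{j\ge0}\int_G\ \sum_{u\in \mathcal B_j(x)}\nu([uw]\mid\mathcal F)(x)\,d\nu(x).$$
Here $\mathcal B_j(x)$ is the set of continuations $u$ of length $j$ of the past of $x$ such that none of the pasts $\dots x_{-1}x_0u_1\dots u_i$, $1\le i\le j$, is good. By Lemma 1(a),
$$\#\mathcal B_j(x)\le|A|\,2^{\lceil j/k\rceil}\le2|A|e^{\gamma j/4}.$$
For $w\in\mathcal L_n$, (5) and (7) therefore give
$$\nu[w]\le K_\varepsilon\sum_{j\ge0}e^{\gamma j/4-\gamma j+\Phi(w)+\varepsilon(n+j)}\le K_\varepsilon e^{\Phi(w)+\varepsilon n}.\tag{8}$$

**Step 5: the dependence on $|F(w)|$.** Suppose $|F(w)|<\delta$, and let $j\ge0$ be maximal with $\Lambda^j|F(w)|<\delta$. No extension $wu$ with $|u|\le j$ is good, so $w$ has at most $2e^{\gamma j/4}$ continuations of length $j$. Applying (8) and (5) to these extensions gives
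$$\nu[w]\le K_\varepsilon e^{\Phi(w)+\varepsilon n-\gamma j/2}\le K_\varepsilon e^{\Phi(w)+\varepsilon n}|F(w)|^c,\qquad c=\frac{\gamma}{2\log\Lambda}.$$
For good $w$, the last bound follows directly from (8).

For the lower bound, Lemma 1(b) gives $s$ with $ws\in\mathcal G$ and $|s|\le k_0\log_2(1/|F(w)|)$. We have $\Phi(ws)\ge\Phi(w)-\omega(n)-|s|\,\|\varphi\|_\infty$. By (6),
$$\nu[w]\ge\nu[ws]\ge K_\varepsilon^{-1}e^{\Phi(w)-\omega(n)-\varepsilon n}|F(w)|^C,\qquad C=\frac{k_0(\|\varphi\|_\infty+1)}{\log2}.$$

Since $\varepsilon$ is arbitrary and $|S_n\varphi-\Phi(w)|\le\omega(n)$ on $[w]$, this proves (1). The lower bound in (1) shows that the stated criterion is sufficient, and the upper bound shows that it is necessary. ∎

## 5. The maps $\beta\xi+\alpha \bmod 1$

We first check the assertion about mixing. Let $\beta>2$. An interval meeting at most two branches has a piece whose image is at least $\beta/2$ times as long as the interval. So some image meets three branches and contains a branch that maps onto $(0,1)$. If instead $\alpha=0$, an interval expands until it contains a discontinuity. Its next image contains some $(0,\varepsilon)$, which expands to $(0,1)$.

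**Lemma 5.** *For $w\in\mathcal L_n$ there are $0\le i,j\le n$ such that $w$ ends with both $a_1\dots a_i$ and $b_1\dots b_j$, and $F(w)=(p_i,q_j)$. One can take $i=n$ if $w=a_1\dots a_n$, and $j=n$ if $w=b_1\dots b_n$. Moreover,*
$$|F(w)|=\begin{cases}\beta^j(1-p_{i-j}),&i\ge j,\\ \beta^i q_{j-i},&j\ge i,\end{cases}\qquad\quad \min_{w\in\mathcal L_n}|F(w)|=\min_{l\le n}\min(1-p_l,q_l).$$

*Proof.* The first two assertions follow by induction from $F(wd)=(\beta F(w)+\alpha-d)\cap(0,1)$. If $i\ge j$, then $a_{i-j+1}\dots a_i=b_1\dots b_j$, so $q_j-p_i=\beta^j(1-p_{i-j})$. The other case is symmetric. This also proves "≥" in the last formula. For "≤", use $F(a_1\dots a_l)\subset(p_l,1)$ and $F(b_1\dots b_l)\subset(0,q_l)$, and extend these words to the left to length $n$. ∎

Thus the criterion of Theorem A is equivalent to (2).

**Proof of Theorem B(1).** Suppose $\varphi$ is tame and not hyperbolic. We show that $(\alpha,\beta)\in\mathcal E$; the rest then follows from Theorem A. An ergodic measure $\nu$ maximizing $\int\varphi\,d\nu$ is an equilibrium measure with $h(\nu)=0$.

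We claim that $f=0$ almost everywhere. Otherwise, choose $\delta$ so small that $\nu(G)>0$ and every letter is good. Take $m=1$ in (4) and sum over $w$. On $G$, every letter then has positive conditional probability of being $x_{N+1}$, given $\mathcal F$. But zero entropy makes $x_{N+1}$ measurable with respect to $\mathcal F$ modulo $\nu$. This contradiction proves the claim.

Next, $\nu$ is not periodic. Let $u$ be a period word of a periodic point of $X$. The intervals $I_{u^n}\subset I_u$ shrink to the fixed point of the increasing, expanding affine map that carries $I_u$ to $F(u)$. That fixed point lies in $\overline{I_u}$, so $F(u)\supset I_u$. Hence $F(u^n)=F(u)$ for all $n$, and $f>0$ on every periodic orbit.

For almost every $x$, the nested intervals $F_n=F(x_{-n+1}\dots x_0)$ have length tending to zero. Suppose their left endpoint is eventually constant, equal to $p_i$. Every $I_{x_1\dots x_r}$ meets every $F_n$, so it contains an interval $(p_i,p_i+\varepsilon)$. The future $x_1x_2\dots$ is then determined by $i$. The one-sided marginal of $\nu$ is ergodic and not periodic, hence has no atoms, so this event has measure zero.

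Almost surely, then, the left endpoint of $F_n$ differs from that of $F_{n-1}$ for infinitely many $n$. For such $n$, the index $i$ in Lemma 5 equals $n$, since otherwise $F_n\subset F_{n-1}\subset F(a_1\dots a_i)\subset(p_i,1)$ would force equal left endpoints. So
$$x_{-n+1}\dots x_0=a_1\dots a_n\quad\text{for infinitely many }n.$$
Along these $n$, Lemma 5 gives $\inf_l(1-p_l)\le|F_n|\to0$. By the ergodic theorem for $\sigma^{-1}$, the empirical measures of $\mathbf a$ converge along these $n$ to the one-sided marginal of $\nu$. The same argument applies to right endpoints and $\mathbf b$. This proves (E1) and (E2). ∎

**Proof of Theorem B(2).** If $\alpha=\kappa/\beta$, then $p_n=\alpha$ for all $n\ge1$, so (E1) fails.

Fix $\beta$ and put $s_n=1+\beta+\dots+\beta^{n-1}$. If $\mathbf a(\alpha)$ and $\mathbf a(\alpha')$ share their first $n$ digits, then $p_n(\alpha)-p_n(\alpha')=s_n(\alpha-\alpha')$. Hence $|\alpha-\alpha'|\le\beta^{1-n}$.

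Bowen [Bo, Theorem 2] proved that the set of points whose empirical measures have an accumulation point of entropy at most $t$ has topological entropy at most $t$, in his sense for noncompact sets. On the full shift, with $t=0$, this means that for every $s>0$ the set is covered by cylinders of lengths $n_i$ with $\sum_i\beta^{-sn_i}$ arbitrarily small. Pulling these covers back to parameter space proves the dimension statement. ∎

**Proof of Theorem B(3).** The function $\alpha\mapsto p_n(\alpha)$ has $N_n$ affine pieces, each of slope $s_n$. A piece of length $l$ splits into at most $s_{n+1}l+2$ pieces at the next step. So $N_{n+1}\le s_{n+1}+2N_n$, and $N_n=O(\beta^n)$ because $\beta>2$. The set $\{\alpha:1-p_n<n^{-2}\}$ therefore has measure $O(n^{-2})$. The same holds for $\{\alpha:q_n<n^{-2}\}$. By Borel–Cantelli, (2) holds almost everywhere. Now apply parts 1 and 2. ∎

**Proof of the Corollary.** Hyperbolicity gives $P(\varphi)>\varphi(0^{\mathbb Z})$. For $w\in\mathcal L_n$ write $F(w)=(0,q)$, and define the integer $z=z(w)$ by $\beta^{-z-1}<q\le\beta^{-z}$. Then $[w]=[w0^z]$ and $|F(w0^z)|>1/\beta$. Applying (1) to $w0^z$ gives, uniformly in $w$ and $x\in[w]$,
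$$\log\nu[w]=S_n\varphi(x)-nP(\varphi)-z\big(P(\varphi)-\varphi(0^{\mathbb Z})\big)+o(n+z).$$
When $q=q_l$, the integer $z$ is the number of zeros following $b_1\dots b_l$ in $\mathbf b$. By Lemma 5, $\max_{w\in\mathcal L_n}z(w)=\bar z^\beta(n)$, and the formula follows. ∎

## 6. Proof of Theorem C

We construct a subshift $K\subset X$ of polynomial complexity such that any admissible departure from a long word of $K$ forces a large Hamming distance from $K$. A potential of bounded total oscillations can then penalize departures by more than the entropy they produce.

For $\alpha=2-\beta/2$, rescale the interval to $(-1,1)$. The branches become $\xi\mapsto\beta\xi-d$ with $d\in A=\{\pm1,\pm3\}$. We use these coordinates throughout this section. The map is odd, and it is mixing since $\beta>2$. We write $-w$ for the word $w$ with all digits negated.

### Step 1: the parameter

For a word $B$, let $B'$ be $B$ with its last digit decreased by 2. Define words $B_k$ of lengths $L_k$ by
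$$B_0=(3),\qquad B_1=(3,1),\qquad B_{k+1}=B_k\,(-B'_{Q(k)})\quad(k\ge1),$$
where $Q(k)<k$ is the largest index with $L_{Q(k)}^2\le L_k$. By induction the last digit of $B_k$ lies in $\{-1,1,3\}$, so all digits lie in $A$. The function $Q$ is nondecreasing, and
$$L_k<L_{k+1}\le2L_k,\qquad \tfrac12\sqrt{L_k}<L_{Q(k)}\le\sqrt{L_k}.\tag{9}$$

Let $\mathbf b=\lim B_k=(3,1,-1,\dots)$. Then $\sum b_i4^{-i}<1$, while $\sum b_i3^{-i}\ge1+\frac19-\frac1{27}-\frac1{18}>1$. Choose $\beta\in(3,4)$ with $\sum b_i\beta^{-i}=1$, and put
$$q_n=\sum_{i\ge1}b_{n+i}\beta^{-i},\qquad y_k=1+q_{L_k}.$$
Thus $q_0=1$, $q_n=\beta q_{n-1}-b_n$ and $y_0=\beta-2\in(1,2)$. For $L_k\le n<L_{k+1}$ write $n^*=n-L_k$. The recursion for $B_k$ gives
$$q_n+q_{n^*}=\beta^{n^*}y_k\quad(k\ge0),\qquad y_k=\beta^{-L_{Q(k)}}\big(y_{Q(k)}+y_{k+1}\big)\quad(k\ge1).\tag{10}$$

On bounded sequences with the given $y_0$, the right side of the second equation defines a contraction of ratio at most $2/\beta$. It preserves the closed set of nonnegative nonincreasing sequences, so its fixed point $(y_k)$ lies in that set. Since $y_k\ge\beta^{-L_{Q(k)}}y_{Q(k)}$, all $y_k$ are positive.

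We show by induction that $|q_n|<1$ for $n\ge1$. First, $q_n>-q_{n^*}\ge-1$. If $n^*=0$, then $q_n=y_k-1<1$. Otherwise $L_i\le n^*<L_{i+1}$ for some $i<Q(k)$, and
$$y_k\le2\beta^{-L_{Q(k)}}y_{Q(k)}<\beta^{-L_i}y_i .$$
By (10), $q_n+q_{n^*}<q_{n^*}+q_{(n^*)^*}$. Hence $q_n<q_{(n^*)^*}\le1$.

So $(q_n)$ is the orbit of $1$, with digits $\mathbf b$. By symmetry, $(-q_n)$ is the orbit of $-1$, with digits $-\mathbf b$.

Since $2L_{Q(k)}\le L_k$, induction gives $y_k\ge\beta^{-L_k}$, and then $y_k\ge\beta^{-2L_{Q(k)}}$ for $k\ge1$. By (10), $1+q_n\ge y_k\ge\beta^{-2\sqrt n}$. This proves (2), and Lemma 5 gives
$$|F(w)|\ge\beta^{-2\sqrt{|w|}},\qquad |I_w|\ge\beta^{-3|w|}\qquad(w\in\mathcal L).\tag{11}$$
The zero potential is hyperbolic, since $X$ contains $\{\pm1\}^{\mathbb Z}$. By Theorem A, the measure of maximal entropy is weak Gibbs.

### Step 2: a small sublanguage

Let $\mathcal K\subset\mathcal L$ be the set of finite subwords of $\pm\mathbf b$. Let $K$ be the nonempty subshift of points all of whose finite subwords lie in $\mathcal K$. We claim that $\#\mathcal K_n$ is polynomially bounded and that
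$$|F(u)|\le\exp(-n^{1/55})\qquad(u\in\mathcal K_n,\ n\text{ large}).\tag{12}$$

For $m\ge1$, call the words $\pm B_i$ and $\pm B_i'$ with $Q(m)\le i\le m$ the *$m$-blocks*. We have $B'_{k+1}=B_k(-B_{Q(k)})$. By induction, all $B_k$ and $B_k'$ with $k\ge Q(m)$ are concatenations of $m$-blocks.

Choose $m$ with $4n^2\le L_m\le8n^2$. There are at most $4L_m$ $m$-blocks, and their lengths lie between $n$ and $L_m$. Every word of $\mathcal K_n$ lies within two consecutive blocks. This proves the polynomial bound.

For (12), first consider a prefix $b_1\dots b_n$ with $L_k\le n<L_{k+1}$. It ends with $-(b_1\dots b_{n^*})$, so $F(b_1\dots b_n)\subset(-q_{n^*},q_n)$. By (9) and (10), for large $n$,
$$|F(b_1\dots b_n)|\le\beta^{n^*}y_k\le2y_{Q(k)}\le8\beta^{-L_{Q(Q(k))}}\le\exp(-n^{1/5}).\tag{13}$$
The same bound holds for prefixes of $-\mathbf b$.

Now let $u\in\mathcal K_n$, and choose $m$ with $n/4<L_m\le n/2$. Then $u$ ends with $Wv$, where $W$ is an $m$-block, $|W|\ge\sqrt n/4$, and $v$ is a proper, possibly empty, prefix of a block. Both $v$ and the word $W$ without its last letter are prefixes of $\pm\mathbf b$. If $|v|\ge n^{1/11}$, apply (13) to $v$. Otherwise
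$$|F(u)|\le\beta^{|v|+1}\exp\big(-(|W|-1)^{1/5}\big).$$
In both cases (12) follows for large $n$.

### Step 3: departures are far from $\mathcal K$

Let $\tau=1/200$, and let $\operatorname{dist}$ denote Hamming distance. We claim that there is $c_1>0$ such that, for all $n\ge1$ and $x\in X$,
$$x_{n+1}\dots x_{2n}\notin\mathcal K\quad\Longrightarrow\quad\operatorname{dist}(x_1\dots x_{3n},\mathcal K_{3n})\ge c_1n^\tau.\tag{14}$$

The distance is at least 1, so we may assume $n$ is large. Put $r=\lceil n^\tau\rceil$. Suppose $x_1\dots x_{3n}$ differs from a word of $\mathcal K_{3n}$ in fewer than $r$ places. Then the two words agree on a run of length at least $\sqrt n$ in the first third. The first disagreement after this run occurs at a position at most $2n$. Around that position the two words read, in some order,
$$u\,d\,z\quad\text{and}\quad u\,d'z',\qquad u\in\mathcal K,\quad|u|\ge\sqrt n,\quad d<d',\quad|z|=|z'|=r .$$

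Since $F(u)$ meets both $I_d$ and $I_{d'}$, the interval $F(ud)$ has right endpoint $1$ and $F(ud')$ has left endpoint $-1$. By (12), both have length at most $\beta\exp(-n^{1/110})\le\beta^{-3r}$. By (11), they are contained in $I_{b_1\dots b_r}$ and $I_{-(b_1\dots b_r)}$ respectively. Hence $z=b_1\dots b_r$ and $z'=-z$. These words differ in all $r$ places, a contradiction. This proves (14).

### Step 4: an entropy bound

For an invariant measure $\mu$ put $e_j(\mu)=\mu\{x:x_1\dots x_{2^j}\notin\mathcal K\}$. Choose $C_1\ge\log4$ with $\#\mathcal K_{2^k}\le e^{C_1(k+1)}$ for all $k\ge0$. We claim that
$$h(\mu)\le4C_1\sum_{j\ge1}j\,2^{-j}e_j(\mu).\tag{15}$$

Cut $w\in A^{2^k}$ into consecutive pieces of length $2^j$, and let $n_j(w)$ be the number of pieces not in $\mathcal K$. Put
$$U(w)=4C_1\sum_{j=1}^kj\,n_j(w),\qquad Z_k=\sum_{w\in A^{2^k}}e^{-U(w)}.$$
Separating the words in $\mathcal K$ and halving the others gives
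$$Z_k\le e^{C_1(k+1)}+e^{-4C_1k}Z_{k-1}^2 .$$
Since $Z_0=4$, induction yields $Z_k\le2e^{C_1(k+1)}$. By Jensen's inequality,
$$-\sum_w\mu[w]\log\mu[w]\le\log Z_k+\sum_w\mu[w]U(w)=\log Z_k+4C_1\sum_{j=1}^kj\,2^{k-j}e_j(\mu).$$
Dividing by $2^k$ and letting $k\to\infty$ proves (15).

### Step 5: the potential

On the full shift define
$$D_j(x)=2^{-j}\operatorname{dist}\big(x_1\dots x_{3\cdot2^j},\mathcal K_{3\cdot 2^j}\big),\qquad \varphi=-\frac{8C_1}{c_1}\sum_{j\ge1}j\,2^{-\tau j}D_j .$$
Each $D_j$ has supremum at most 3, and its coordinate oscillations sum to at most 3. So $\varphi$ is continuous and has bounded total oscillations. By (14) and (15), every invariant $\mu$ on $X$ satisfies
$$h(\mu)+\int\varphi\,d\mu\le-4C_1\sum_{j\ge1}j\,2^{-j}e_j(\mu).$$
The right side is negative unless $\mu(K)=1$. On $K$ the potential vanishes and the entropy is zero. The equilibrium measures are therefore exactly the invariant measures on $K$. Since $K\ne X$, they vanish on a nonempty cylinder and are not weak Gibbs. ∎

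## 7. Proof of Theorem D

By Keane [K], there is a minimal interval exchange $R$ of $[0,1)$ with distinct ergodic probability measures $\mu_1,\mu_2$. Choose a step function $g$ with $\int g\,d\mu_1<0=\int g\,d\mu_2$. Let $D$ consist of $0$, $1$ and the discontinuities of $R$ and $g$.

Choose a $\mu_1$-typical point $t_0$. The points $t_n=R^{-n}t_0$, $n\ge0$, are distinct, dense and outside $D$. The sums $g_n=\sum_{i=1}^ng(t_i)$ satisfy $g_n/n\to\int g\,d\mu_1<0$. Let $J_1,\dots,J_l$ be the components of $[0,1]\setminus(D\cup\{t_0\})$.

**The map.** Let $U_n$ be the open interval of length $2^{-n-1}$ with left endpoint $\sum_{t_i<t_n}2^{-i-1}$. These intervals are disjoint, are ordered like the $t_n$, and have total length 1. Put $I_0=U_0$. For $1\le d\le l$, let $I_d$ be the smallest open interval containing all $U_n$ with $t_n\in J_d$.

The translation $R|_{J_d}$ gives an order-preserving bijection $t_n\mapsto t_{n-1}$ between the points $t_i$ in $J_d$ and those in $RJ_d$. Since $|U_{n-1}|=2|U_n|$, one affine map of slope 2 on $I_d$ carries each $U_n\subset I_d$ onto $U_{n-1}$. Define $T$ on $I_d$ to be this map, and let $T$ map $I_0$ onto $(0,1)$ with slope 2. The images $TI_1,\dots,TI_l$ are disjoint.

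An open interval contained in $U_n$ is stretched affinely by $T^{n+1}$. An open interval contained in no $U_n$ contains some $U_i$, because the $t_i$ are dense. So every open interval has an image containing some $U_i$, and a later image equal to $(0,1)$. Hence $T$ is mixing.

**The language.** The admissible words without the letter 0 are exactly the $R$-itineraries through $J_1,\dots,J_l$. Their number grows at most linearly with the length. They form no periodic sequence, since otherwise the translation associated with a period would be zero and $R$ would have a periodic point.

The only preimage of $U_i$ outside $U_0$ is $U_{i+1}$. So for each $n\ge0$ there is exactly one admissible word $u^{(n)}0$ in which $u^{(n)}$ has length $n$ and contains no 0. The word $u^{(n)}$ is the itinerary of $t_n,\dots,t_1$.

**The potential.** Choose $\eta>0$ and $M$ such that
$$\sum_{n\ge0}\exp\big(g_n-M+\eta(n+1)\big)\le1 .$$
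Let $\varphi(x)=-M$ if $x_0=0$, and otherwise let $\varphi(x)$ be the value of $g$ on $J_{x_0}$. Coding $\mu_2$ gives an invariant measure $\tilde\mu_2$ on $X$ with $\int\varphi\,d\tilde\mu_2=0$. Hence $P(\varphi)\ge0$.

Let $\mu$ be ergodic with $\mu[0]>0$, and let $\pi_n$ be the conditional probability that a 0 is followed by $u^{(n)}0$. The Abramov and Kac formulas and Jensen's inequality give
$$h(\mu)+\int\varphi\,d\mu+\eta\le\mu[0]\sum_n\pi_n\big(-\log\pi_n+g_n-M+\eta(n+1)\big)\le0 .$$
So every equilibrium measure gives $[0]$ mass zero, and therefore has zero entropy. Every periodic measure gives $[0]$ positive mass, and therefore satisfies $\int\varphi\,d\mu\le-\eta$. Thus $\tilde\mu_2$ is not a limit of periodic measures. ∎
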